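\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\wt}{\widetilde}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}

\title{For which fundamental groups\\ can homotopy be decided?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filakovsk\'y and Vok\v r\'inek gave an algorithm that tests two maps $X\to Y$ of finite complexes for homotopy when $Y$ is simply connected. We show that an algorithm for all targets with a given finitely presented fundamental group exists if and only if that group is finite. The word problem is thus not the only obstacle: homotopy of maps from $4$-dimensional complexes to $S^1\vee S^2$ is undecidable. If, on the other hand, the higher homotopy groups of $Y$ are finitely generated, then pointed homotopy is decidable exactly when $\pi_1Y$ has solvable word problem. Together, these results settle the pointed problem for every $2$-dimensional target.
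\end{abstract}

\section{Introduction}

Given two maps $f,g\colon X\to Y$ of finite connected complexes, we ask whether an algorithm can tell if they are homotopic. Filakovsk\'y and Vok\v r\'inek \cite{FV} found such an algorithm for simply connected $Y$. Some hypothesis is necessary: for $X=S^1$ the pointed question is the word problem in $\pi_1Y$, which may be unsolvable \cite{Novikov}. This argument says nothing about targets whose fundamental group is, for instance, infinite cyclic. Our first theorem decides the matter for every group. It holds for both pointed and free homotopy.

\begin{mainthm}\label{t:A}
Let $G$ be a finitely presented group.
\begin{enumerate}
\item[\bf A.1.] If $G$ is finite, an algorithm decides whether two given maps $X\to Y$ with $\pi_1Y\cong G$ are homotopic. The same algorithm serves for all finite groups.
\item[\bf A.2.] If $G$ is infinite, there is no such algorithm, even for one fixed $2$-dimensional $Y$ and one fixed $4$-dimensional $X$.
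\end{enumerate}
\end{mainthm}

Part A.1 can also be deduced from the equivariant version of \cite{FV} by passing to universal covers, so the substance of the theorem is A.2. The closest negative result that we know is that of \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner \cite{CKMVW}. They use Whitehead products to express quadratic Diophantine equations as \emph{extension} problems with simply connected targets; for those targets homotopy remains decidable. See also \cite{Cevik} for an unsolvable higher analogue of the word problem in a particular $3$-complex. We too use Whitehead products, but our equations are linear, and no special construction of the target is needed.

\begin{mainthm}\label{t:B}
Let $k\ge2$ and let $Y$ be a complex with infinite fundamental group. Assume that
\begin{enumerate}
\item[\rm(a)] $Y=Z\vee S^k$ for some complex $Z$, or
\item[\rm(b)] $\dim Y=k$ and the Hurewicz map $\pi_k\wt Y\to H_k\wt Y$ of the universal cover is non-zero.
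\end{enumerate}
Then there are a complex $X$ and a map $f\colon X\to Y$ such that it is undecidable whether a given map is homotopic to $f$, in the pointed or in the free sense. One can take $\dim X=3k-2$ if $\pi_1Y$ has an element of infinite order, or if $Y=Z\vee S^k\vee S^k\vee S^k$.
\end{mainthm}

In particular, the problem is undecidable for $Y=S^1\vee S^2$ and $\dim X=4$. Part A.2 is the case of a presentation complex of $G$ wedged with three $2$-spheres. The theorem includes torsion groups; an infinite finitely presented one has recently been announced \cite{periodic}.

Brown \cite{Brown} computed the homotopy groups of simply connected complexes, and Weld \cite{Weld} those of nilpotent complexes. Manin \cite{Manin}, whose decision procedures use \cite{FV}, mentions nilpotent targets as a plausible extension of his work. For the homotopy problem, much less than nilpotency suffices.

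\begin{mainthm}\label{t:C}
Let $Y$ be a complex such that $\pi_kY$ is a finitely generated abelian group for every $k\ge2$. Then pointed homotopy of maps to $Y$ is decidable if and only if $\pi_1Y$ has solvable word problem. For each polycyclic-by-finite group $G$, a single algorithm works for all such $Y$ with $\pi_1Y\cong G$.
\end{mainthm}

Our algorithms use exhaustive search. We do not extend the polynomial time bound stated in the preprint version of \cite{FV}.

A $2$-complex is either aspherical or satisfies (b) with $k=2$. Hence Theorems~\ref{t:A}, \ref{t:B} and~\ref{t:C} give the following classification.

\begin{maincor}
Let $Y$ be a $2$-dimensional complex. Pointed homotopy of maps to $Y$ is decidable if and only if $\pi_1Y$ is finite, or $Y$ is aspherical and $\pi_1Y$ has solvable word problem.
\end{maincor}

\subsection*{The dimension of the domain}

The Skolem problem asks whether a given integer linear recurrence sequence has a zero term. Its decidability is a long-standing open question, see \cite{LOW}.

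\begin{mainthm}\label{t:E}
The following hold for pointed homotopy of maps $X\to Y$.
\begin{enumerate}
\item[\bf E.1.] If $\pi_1Y$ is abelian, it is decidable for $\dim X\le2$.
\item[\bf E.2.] If $Y=(S^1\times S^1)\vee S^2$, it is undecidable for $\dim X=3$.
\item[\bf E.3.] If $Y=S^1\vee S^2$, an algorithm for $\dim X=3$ would solve the Skolem problem.
\end{enumerate}
\end{mainthm}

Thus the threshold for $(S^1\times S^1)\vee S^2$ is exactly $3$. For $S^1\vee S^2$ it is $3$ or $4$, and we do not determine which; a proof that it is $4$ would solve the Skolem problem.

\subsection*{Methods}

The positive results follow the inductive plan of \cite{FV}, with skeleta of $X$ in place of Postnikov stages of $Y$. For the negative results we simulate a two-counter machine by iterated Whitehead products. Simulating such machines by commutators is a method from the theory of groups and Lie algebras, see Kharlampovich \cite{Kh} and the survey \cite{Sapir}. The use of recursively inseparable sets together with finite models also comes from that literature. To count in an arbitrary infinite group, we use the powers of its Laplacian.

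\subsection*{Notation}

A \emph{complex} is a finite connected simplicial complex with a base vertex. Input maps are piecewise linear with rational data. Nothing changes if they are required to be simplicial, except that the triangulation of a fixed $X$ must then be allowed to vary. We write $I=[0,1]$, $\gamma p$ for the action of $\gamma\in\pi_1Y$ on $p\in\pi_kY$, and $[p,q]$ for the Whitehead product. In degrees at least $2$, this product is biadditive, graded commutative and $\pi_1$-equivariant, and it satisfies the graded Jacobi identity \cite[Chapter~X]{Wh}.

\section{Deciding homotopy skeleton by skeleton}\label{s:positive}

\subsection*{Presentations}

Piecewise linear maps with rational data can be enumerated. If such a map on a subcomplex has a continuous extension, it has a piecewise linear one by relative simplicial approximation \cite{Zeeman}. So an extension or a homotopy that is known to exist can be found by search.

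A \emph{presentation} of $\pi_kY$, $k\ge2$, is a finite list of maps $S^k\to Y$ that generate it as an abelian group, with a finite set of defining relations. Once a presentation is known, any given map $S^k\to Y$ can be expressed in the generators: search for the coefficients and for a homotopy simultaneously.

\begin{prop}\label{p:alg}
There is an algorithm with the following input: a complex $Y$, a solution of the word problem in $\pi_1Y$, presentations of $\pi_2Y,\dots,\pi_nY$, a complex $X$ of dimension at most $n$, and maps $f,g\colon X\to Y$ that agree on a non-empty subcomplex $A$. It decides whether $f$ and $g$ are homotopic relative to $A$.
\end{prop}

The presentations will come from the next lemma; see \cite{FFWZ} for a quantitative construction of generators.

\begin{lem}\label{l:pres}
A presentation of $\pi_kK$ can be computed from $k\ge2$ and a simply connected complex $K$.
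\end{lem}

\begin{proof}
Brown's algorithm \cite{Brown} computes the isomorphism type of $\pi_k$ of any simply connected complex. A list of maps $S^k\to K$ generates $\pi_kK$ if and only if attaching cells along them kills $\pi_k$. We can therefore find a generating list. Next, enumerate the relations among these generators until the abelian group presented is isomorphic to $\pi_kK$. A surjection between isomorphic finitely generated abelian groups is injective, so at that moment the presentation is complete.
\end{proof}

\begin{proof}[Proof of Theorems A.1 and \ref{t:C} from Proposition~\ref{p:alg}]
Suppose that $\pi_1Y$ is finite. Coset enumeration yields its multiplication table and the finite complex $\wt Y$, to which Lemma~\ref{l:pres} applies. This decides pointed homotopy. Two maps are freely homotopic if and only if one of the finitely many translates of the first by $\pi_1Y$ is pointed homotopic to the second. This proves A.1.

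In Theorem~\ref{t:C}, the case $X=S^1$ shows that the word problem must be solvable. Conversely, $\wt Y$ is finite-dimensional and has finitely generated homology by Serre's theorem. It is thus homotopy equivalent to a finite complex $K$ \cite[Proposition~4C.1]{Hatcher}. Build the resulting map $K\to Y$ into the algorithm. Lemma~\ref{l:pres} then supplies presentations of all the groups $\pi_kY$.

For polycyclic-by-finite $G$, we show how to find $K\to Y$ from $Y$. We use the following result of \cite[Section~2]{BCM}: given a finite subset of a finitely presented $\Z G$-module, one can compute a finite presentation of the submodule it generates and decide membership in it. After finding an isomorphism $\pi_1Y\cong G$ by search, we can thus compute finite presentations of the modules $H_k\wt Y$.

Now enumerate all maps $K\to Y$ from simply connected complexes; this is possible because simple connectivity is semidecidable. The induced map $H_kK\to H_k\wt Y$ is bijective if and only if some action of $G$ on $H_kK$ makes it a module map that has an inverse. The action and the inverse are described by finitely many data subject to finitely many decidable equations. So a search eventually finds a map $K\to\wt Y$ that is an isomorphism on homology, hence a homotopy equivalence.
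\end{proof}

\subsection*{An exact sequence of groups of homotopies}

We turn to Proposition~\ref{p:alg}. Enlarge $A$ by repeatedly adding an edge that leads to a new vertex, and deform $g$ relative to the original $A$ so that it agrees with $f$ on these edges. The enlarged subcomplex deformation retracts onto the original one, so the answer is unchanged. We may thus assume that $A$ contains all vertices.

Let $X_k$ be the union of $A$ and the $k$-skeleton. Let $M_k$ be the space of maps $X_k\to Y$ equal to $f$ on $A$, and put $\Gamma_k=\pi_1(M_k,f)$. Then $\Gamma_0$ is trivial. In each $k$-simplex $\sigma$ outside $A$ choose a vertex $v_\sigma$, and join $f(v_\sigma)$ to the base point by a path. Let $B_k$ be the product, over these $\sigma$, of the spaces of maps $(\partial\sigma,v_\sigma)\to(Y,f(v_\sigma))$.

The analogous product with $\sigma$ in place of $\partial\sigma$ is contractible, and $M_k$ is its pullback along $M_{k-1}\to B_k$. So $M_k$ is the homotopy fibre of $M_{k-1}\to B_k$, and there is an exact sequence of groups
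\begin{equation}\label{e:exact}
\prod_\sigma\pi_{k+1}Y\longrightarrow\Gamma_k\longrightarrow\Gamma_{k-1}\xrightarrow{\ \partial\ }\prod_\sigma\pi_kY .
\end{equation}
The first map is the boundary map $\pi_2B_k\to\pi_1M_k$, and thus has central image. It modifies the constant homotopy in the interiors of the cells $I\times\sigma$. By induction, $\Gamma_k$ is nilpotent of class at most $k$.

A homotopy $h$ from $f$ to $g$ on $X_{k-1}$, together with $f$ and $g$, defines maps $\partial(I\times\sigma)\to Y$. Their classes form the obstruction $o(h)\in\prod_\sigma\pi_kY$ to extending $h$ to $X_k$. The same construction with $g=f$ computes $\partial$. For $k\ge2$ and $\gamma\in\Gamma_{k-1}$, concatenation gives $o(\gamma h)=\partial\gamma+o(h)$.

\subsection*{Proof of Proposition~\ref{p:alg}}

We prove two claims by induction, the first for $k<n$ and the second for $k\le n$.
\begin{description}
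\item[(gen)$_k$] Finitely many homotopies generating $\Gamma_k$ can be computed.
\item[(hom)$_k$] It can be decided whether $f$ and $g$ are homotopic on $X_k$ relative to $A$.
\end{description}
The proposition is \textbf{(hom)}$_n$. Claim \textbf{(gen)}$_1$ is immediate from \eqref{e:exact}, and \textbf{(hom)}$_1$ consists of finitely many instances of the word problem. Let $k\ge2$.

\begin{proof}[Proof of {\bf(gen)}$_{k-1}\Rightarrow{}${\bf(gen)}$_k$]
Let $\gamma_1,\dots,\gamma_r$ generate $\Gamma_{k-1}$. Compute the elements $\partial\gamma_i$ and a basis of the lattice of all $z\in\Z^r$ with $\sum z_i\partial\gamma_i=0$. The products $\gamma_1^{z_1}\cdots\gamma_r^{z_r}$, with $z$ in this basis, generate $\ker\partial$ modulo the commutator subgroup of $\Gamma_{k-1}$. By nilpotency, that subgroup is generated by the iterated commutators of the $\gamma_i$ of lengths $2,\dots,k-1$. So we have generators of $\ker\partial$. Extend them to $X_k$ by search and add the images of the generators of $\prod_\sigma\pi_{k+1}Y$. By \eqref{e:exact}, the result generates $\Gamma_k$.
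\end{proof}

\begin{proof}[Proof of {\bf(hom)}$_{k-1}+{}${\bf(gen)}$_{k-1}\Rightarrow{}${\bf(hom)}$_k$]
If there is no homotopy on $X_{k-1}$, there is none on $X_k$. Otherwise find one, say $h$. Up to deformation, every other one has the form $\gamma h$ with $\gamma\in\Gamma_{k-1}$. Hence a homotopy on $X_k$ exists if and only if $o(h)$ lies in the subgroup generated by the $\partial\gamma_i$. This is a system of linear equations over $\Z$.
\end{proof}

\section{Linear systems in homotopy groups}

\begin{defn}
Let $n\ge3$. A \emph{linear system of degree $n$} over $Y$ has finitely many unknowns $p_j\in\pi_{n_j}Y$, where $2\le n_j\le n$, and finitely many equations $L_i(p)=b_i$ in $\pi_nY$. Each $L_i$ is an integral combination of terms
\[
\gamma p_j\quad(n_j=n)\qquad\text{and}\qquad\gamma[c,p_j]\quad(n_j<n),
\]
with constants $\gamma\in\pi_1Y$ and $c\in\pi_{n+1-n_j}Y$.
\end{defn}

The computation in the next proof is of the kind introduced by Barcus and Barratt \cite{BB}.

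\begin{prop}\label{p:system}
From the left-hand sides $L=(L_i)$ one can construct an $n$-dimensional complex $X$ and a map $f\colon X\to Y$, and then from $b=(b_i)$ a map $g_b\colon X\to Y$, such that the following are equivalent: the system $L(p)=b$ has a solution; $f$ and $g_b$ are pointed homotopic; $f$ and $g_b$ are freely homotopic.
\end{prop}

\begin{proof}
Let $A$ be a wedge of spheres, one for each constant $\gamma$ or $c$ in $L$. Denote their inclusions by $\hat\gamma$ and $\hat c$, and let $a\colon A\to Y$ represent the constants. Put $W=A\vee\bigvee_jS^{n_j-1}$. Write $\iota_j$ for the inclusions of the new spheres and $\rho\colon W\to A$ for the map that collapses them.

Define $\omega_i\in\pi_{n-1}W$ by replacing the terms of $L_i$ with $\hat\gamma\iota_j$ and $\pm\hat\gamma[\hat c,\iota_j]$; the signs are fixed below. Here $[\hat c,\iota_j]$ is defined by the attaching map of the top cell of a product of spheres, also when $n_j=2$. Obtain $X$ from $W$ by attaching $n$-cells along the $\omega_i$. Since $\rho_*\omega_i=0$, the map $\rho$ extends to a retraction $\rho\colon X\to A$. Put $f=a\rho$, and obtain $g_b$ by modifying $f$ by $b_i$ inside the $i$-th $n$-cell. All of this can be done piecewise linearly, after triangulating $X$ up to homotopy equivalence.

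Let $h$ be a self-homotopy of $f|_W$ relative to $A$. As $f$ is constant on $S^{n_j-1}$, such an $h$ amounts to an arbitrary choice of elements $p_j\in\pi_{n_j}Y$. Regard $h$ as a pointed map from $W$ to the free loop space $Y^{S^1}$. The constant loops split the evaluation fibration, so
\[
\pi_{n-1}(Y^{S^1})=\pi_{n-1}Y\oplus\pi_nY .
\]
For $\omega\in\ker\rho_*\subseteq\pi_{n-1}W$ we can write $h_*\omega=(0,D\omega)$. The map $D$ is additive, and $D\iota_j=p_j$ when $n_j=n$. Since $h$ sends $A$ to constant loops, $D(\hat\gamma\omega)=\gamma D\omega$.

Suppose that a cell $e$ is attached along $\omega$ and that $f$ is extended over it. Then $D\omega$ is the class of the map $\partial(I\times e)\to Y$ given by $h$ on the side and by $f$ on both ends. To see this, lift the contraction of $f\omega$ along the evaluation fibration.

We apply this description to $\omega=[\hat c,\iota_j]$. Let $l=n+1-n_j$, let $e$ be the top cell of $S^l\times S^{n_j-1}$, and extend $f$ as the projection to $S^l$ followed by $c$. Consider the collapsing map
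\[
S^l\times(I\times S^{n_j-1})\longrightarrow S^l\times S^{n_j}.
\]
It takes the open top cell homeomorphically to the open top cell, and it takes the rest to $S^l\vee S^{n_j}$. On the rest, the map given by $h$ and $f$ is this collapse followed by $c\vee p_j$. Hence $D[\hat c,\iota_j]=\pm[c,p_j]$, with a sign that depends only on $l$ and $n_j$. We use this sign in the definition of $\omega_i$, so that $D\omega_i=L_i(p)$.

With the cells suitably oriented, the obstruction to extending $h$ to a homotopy from $f$ to $g_b$ is therefore $L(p)-b$. So the system is solvable if and only if $f$ and $g_b$ are homotopic relative to $A$.

Finally, let $h'$ be a free homotopy from $f$ to $g_b$. Its restriction to $A$ is a self-homotopy of $a$, and composing it with $\rho$ gives a self-homotopy of $f$. Concatenate the reverse of this self-homotopy with $h'$. On $A$, the result deforms to the constant homotopy with the ends fixed. By the homotopy extension property, $f$ and $g_b$ are homotopic relative to $A$.
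\end{proof}

\section{Counter machines}\label{s:machines}

\subsection*{An increasing iteration}

Two sets of natural numbers are \emph{recursively inseparable} if no decidable set contains the first and is disjoint from the second. The following is Conway's encoding \cite{Conway}, with an additional factor that makes it increasing.

\begin{lem}\label{l:conway}
There are an integer $m$, a partition of the residues $0\le\ell<m$ into \emph{running}, \emph{accepting} and \emph{rejecting} ones, and rational numbers $\kappa_\ell>1$ for the running residues, with the following properties. The numbers $\kappa_\ell m$ and $\kappa_\ell\ell$ are integers. Put $F(\nu)=\kappa_\ell\nu$ for a positive integer $\nu$ with running residue $\ell$. Call $\nu$ \emph{accepted}, or \emph{rejected}, if iterating $F$ leads to an accepting, or a rejecting, residue. Then the accepted and the rejected numbers are recursively inseparable.
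\end{lem}

\begin{proof}
Register machines compute all partial recursive functions \cite{Minsky}. Their instructions either increment a register, or test it for zero and decrement it if possible. So there is such a machine with an accepting and a rejecting halting state whose two sets of inputs are recursively inseparable.

Assign distinct primes to its registers and states, and let $m$ be their product. A \emph{code} of a configuration is a positive integer whose exponent at each register prime is the content of that register, at the current state prime is $1$, and at the other state primes is $0$. The residue $\ell$ of a code determines the state and which registers are empty. Classify the residues by the state, and declare those that indicate no unique state to be rejecting.

One step of the machine multiplies a code by a fraction that depends only on $\ell$ and whose denominator divides both $m$ and $\ell$. Let $\kappa_\ell$ be $m+1$ times this fraction. Since $m+1$ is prime to $m$, the map $F$ sends a code of a configuration to a code of the next one.
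\end{proof}

\subsection*{Relations in two variables}

Let $Q$ be the set consisting of symbols $\sfa,\sfa'$ and, for each running $\ell$, symbols $\sfb_\ell,\sfb'_\ell$. Regard it as the basis of $\Z[u,v]^Q$. With $\ell$ ranging over the running residues and $\ell'$ over the accepting ones, put
\begin{align*}
R_u&=\{u^m\sfa-\sfa',\ \ \sfb'_\ell-u^{\kappa_\ell m}\sfb_\ell\},&
R_v&=\{\sfa'-v\sfa,\ \ v\sfb_\ell-\sfb'_\ell\},\\
R_u^0&=\{u^\ell\sfa-u^{\kappa_\ell\ell}\sfb_\ell,\ \ u^{\ell'}\sfa\},&
R_v^0&=\{\sfb_\ell-\sfa\}.
\end{align*}
Thus $R_u$ and $R_u^0$ involve only $u$, while $R_v$ and $R_v^0$ involve only $v$. Consider the elements of
\begin{equation}\label{e:rel}
u^iv^jR_u,\qquad u^iv^jR_v,\qquad v^jR_u^0,\qquad u^iR_v^0 ,
\end{equation}
and let $J$ be the additive group generated by those with $i,j\ge0$. The exponents of $u$ and $v$ are the two counters. The first two families change them, and the last two test their values.

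\begin{lem}\label{l:machine}
If $\nu$ is accepted, then $u^\nu\sfa\in J$. If $\nu$ is rejected, there is an additive map $\lambda\colon\Z[u^{\pm1},v^{\pm1}]^Q\to\Z$ with $\lambda(u^\nu\sfa)=1$ that vanishes on \eqref{e:rel} for all $i,j\in\Z$, and on all but finitely many monomials of $\Z[u,v]^Q$.
\end{lem}

\begin{proof}
Modulo $J$ we have $u^{mj+\ell}\sfa\equiv u^\ell v^j\sfa$ for $j\ge0$. The right side lies in $J$ if $\ell$ is accepting. If $\ell$ is running, then
\[
u^\ell v^j\sfa\equiv u^{\kappa_\ell\ell}v^j\sfb_\ell\equiv u^{\kappa_\ell(mj+\ell)}\sfb_\ell\equiv u^{F(mj+\ell)}\sfa .
\]
This proves the first assertion.

Let $\nu$ be rejected, and let $O$ be the set of positive integers whose orbit ends at the same number as that of $\nu$. Since $F$ increases its argument, $O$ is finite. Give the monomials $u^iv^j\sfa$, $u^iv^j\sfa'$, $u^iv^j\sfb_\ell$, $u^iv^j\sfb'_\ell$ the respective weights
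\[
i+mj,\qquad i+m(j+1),\qquad i+\kappa_\ell mj,\qquad i+\kappa_\ell m(j+1).
\]
Let $\lambda$ be $1$ on the monomials with weight in $O$ and $0$ on all others. Only finitely many of the former have $i,j\ge0$.

In the first, second and fourth family of \eqref{e:rel}, the two monomials of each element have equal weight. A binomial in the third family has weights $mj+\ell$ and $\kappa_\ell(mj+\ell)$, which are both in $O$ or both outside it. The weight of $u^{\ell'}v^j\sfa$ has an accepting residue, so it is not in $O$.
\end{proof}

\section{Undecidability}\label{s:negative}

\subsection*{Detecting Whitehead products}

Let $Y$ be as in Theorem~\ref{t:B} and put $G=\pi_1Y$. In $\wt Y$, collapse the preimage of $Z$ in case (a), and the $(k-1)$-skeleton in case (b). The quotient is a wedge of $k$-spheres indexed by a free $G$-set $\cB$ with finitely many orbits, and the quotient map is equivariant.

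By the Bott--Samelson theorem, the rational homology of the loop space of this wedge is the tensor algebra $T$ on the basis $\cB$, with generators in degree $k-1$. The quotient map followed by the Hurewicz map of the loop space gives $G$-equivariant homomorphisms
\[
\pi_{i+1}Y\longrightarrow T_i,\qquad p\longmapsto\bar p\qquad(i\ge1).
\]
By Samelson's theorem \cite[Chapter~X]{Wh},
\begin{equation}\label{e:sam}
\overline{[p,q]}=\pm\bigl(\bar p\,\bar q-(-1)^{ij}\bar q\,\bar p\bigr)\qquad\text{for }p\in\pi_{i+1}Y,\ q\in\pi_{j+1}Y,
\end{equation}
where the sign depends only on $i$ and $j$. In both cases (a) and (b), there is an $s\in\pi_kY$ with $\bar s\ne0$.

\begin{defn}
A \emph{frame of degree $r$} consists of a finitely generated subgroup $H\le G$, a normal subgroup $N$ of infinite index in $H$, elements $x,y,z\in\pi_{r+1}Y$, and $H$-equivariant linear maps $\xi,\eta,\zeta\colon T_r\to\Q[H/N]$. We require that $\xi(\bar x)=\eta(\bar y)=\zeta(\bar z)=1$ and that the other six values of these maps on $\bar x,\bar y,\bar z$ are zero.
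\end{defn}

\begin{lem}\label{l:frame}
A frame exists. It can be chosen of degree $k-1$ if $G$ has an element of infinite order or if $Y=Z\vee S^k\vee S^k\vee S^k$.
\end{lem}

\begin{prop}\label{p:main}
Given a frame of degree $r$, there are left-hand sides $L$ of degree $3r+1$ and a computable sequence of right-hand sides $b_\nu$ such that $L(p)=b_\nu$ is solvable for accepted $\nu$ and unsolvable for rejected $\nu$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:B} from Lemma~\ref{l:frame} and Proposition~\ref{p:main}]
Apply Proposition~\ref{p:system} to $L$. An algorithm that decided whether $g_{b_\nu}$ is homotopic to $f$ would separate the accepted numbers from the rejected ones, contrary to Lemma~\ref{l:conway}. The dimension of $X$ is $3r+1$, which is $3k-2$ when $r=k-1$.
\end{proof}

\subsection*{Construction of frames}

\begin{proof}[Proof of Lemma~\ref{l:frame}]
If $Y=Z\vee S^k\vee S^k\vee S^k$, collapse the preimage of $Z$. Take $H=G$, $N=1$, the three spheres, and the three coordinates of $T_{k-1}=(\Q G)^3$.

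In the other cases, view $\bar s$ as a function $\cB\to\Q$. Let $\Sigma$ be its finite support and fix $e\in\Sigma$.

Suppose that $G$ has an element of infinite order. A suitable power $t$ of it satisfies $t^ie\notin\Sigma$ for all $i\ne0$. Take $H=\at{t^3}$, $N=1$ and $(x,y,z)=(s,ts,t^2s)$. Let $\xi,\eta,\zeta$ be the coordinates along the orbits $He$, $Hte$, $Ht^2e$, divided by $\bar s(e)$.

In general, take $H=G$ and
\[
N=\{\gamma\in G:\gamma g\Sigma=g\Sigma\text{ for all }g\in G\}.
\]
This subgroup is normal. It is finite because it acts freely on $\Sigma$. For each of the finitely many $\gamma\notin N$ with $\gamma e\in\Sigma$, choose a pair $(g,e')\in G\times\Sigma$ with $\gamma ge'\notin g\Sigma$. Let $(g_1,e_1),\dots,(g_l,e_l)$ be a list consisting of three copies of $(1,e)$ followed by two copies of each chosen pair.

Identify $\cB$ with a union of copies of $G$, and measure distances by a left-invariant word metric on $G$. Let $\delta$ be the diameter of $U=\bigcup_ig_i\Sigma$. The centraliser of $N$ has finite index in $G$. So it contains elements $h_1,h_2,h_3$ for which the distances $d_j$ from $e$ to $h_je$ satisfy $d_1>3\delta$ and $d_{j+1}>d_j+2\delta$. Put
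\[
x_j=[g_1s,[g_2s,\dots[g_ls,h_js]\dots]],\qquad w_j=g_1e_1\otimes\dots\otimes g_le_l\otimes h_je .
\]
With $r=(l+1)(k-1)$, define equivariant maps $\xi_j\colon T_r\to\Q[G/N]$ by
\[
\xi_j(\tau)=\sum_{\gamma\in G}(\text{coefficient of }\gamma w_j\text{ in }\tau)\,\gamma N .
\]

Expand $\bar x_j$ by \eqref{e:sam}. Every word that occurs has $l$ letters in $U$ and one letter in $h_j\Sigma$. The distance from this last-named letter to each of the others is within $2\delta$ of $d_j$, so it exceeds $\delta$. The first $l$ letters of $\gamma w_i$ lie within $\delta$ of each other, and its first and last letters are at distance $d_i$. Hence $\gamma w_i$ can occur only if $i=j$, and only in the term $\pm g_1\bar s\otimes\dots\otimes g_l\bar s\otimes h_j\bar s$. Apart from this common sign, its coefficient there is
\[
\bar s(h_j^{-1}\gamma h_je)\prod_{i=1}^l\bar s(g_i^{-1}\gamma g_ie_i).
\]
For $\gamma\notin N$, this vanishes by the choice of the list. For $\gamma\in N$, the first factor is $\bar s(\gamma e)$, so the whole expression is a square. It is non-zero for $\gamma=1$. Therefore $\xi_i(\bar x_j)=0$ for $i\ne j$, and $\xi_j(\bar x_j)$ is a non-zero rational multiple of $1$. Rescaling the $\xi_j$ gives a frame.
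\end{proof}

\subsection*{Counting with the Laplacian}

Fix a frame and a finite symmetric generating set $\cG$ of $H$. Put $\Delta=\sum_{\gamma\in\cG}(\gamma-1)\in\Z H$, and use the same letter for its image in $\Q[H/N]$.

\begin{lem}\label{l:theta}
There is a linear map $\theta_u\colon\Q[H/N]\to\Q[[u]]$ with $\theta_u(1)=1$ and $\theta_u(\mu\Delta)=u\,\theta_u(\mu)$ for all $\mu$.
\end{lem}

\begin{proof}
Right multiplication by $\Delta$ is injective. Indeed, suppose that $\mu\Delta=0$ and that $\mu$ has a positive coefficient. The set on which $\mu$ attains its maximum is finite and non-empty, and it is closed under right multiplication by $\cG$. This is impossible because $H/N$ is infinite. The same applies to $-\mu$.

The augmentation $\varepsilon$ vanishes on $\Q[H/N]\Delta$, so this subspace has a linear complement $C$ containing $1$. By injectivity, each $\mu$ determines a unique sequence $c_0,c_1,\ldots\in C$ such that
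\[
\mu-\sum_{i<j}c_i\Delta^i\in\Q[H/N]\Delta^j\qquad\text{for all }j .
\]
Put $\theta_u(\mu)=\sum_i\varepsilon(c_i)u^i$. Multiplication by $\Delta$ shifts the sequence, and the sequence of $1$ is $1,0,0,\dots$
\end{proof}

\subsection*{Proof of Proposition~\ref{p:main}}

Let $n=3r+1$. For $\alpha\in\Z[u]^Q$, the expression $\alpha(\Delta)x$ is an element of $(\pi_{r+1}Y)^Q$, and similarly for $\beta(\Delta)y$ with $\beta\in\Z[v]^Q$. Brackets with such vectors are taken componentwise. Let $\cR\subseteq(\pi_nY)^Q$ be the subgroup generated by the following finitely many families. In each of them, $p$ runs through the homotopy group of the appropriate degree.
\begin{enumerate}
\item[(R1)] $\gamma p-p$ in a single component, for $\gamma\in\cG$;
\item[(R2)] $[z,p]$ in a single component;
\item[(R3)] $[\alpha(\Delta)x,p]$ for $\alpha\in R_u$, and $[\beta(\Delta)y,p]$ for $\beta\in R_v$;
\item[(R4)] $[[\alpha(\Delta)x,z],p]$ for $\alpha\in R_u^0$, and $[[\beta(\Delta)y,z],p]$ for $\beta\in R_v^0$.
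\end{enumerate}
Give each family its own unknown and let $L$ be their sum. Each family is additive in $p$, so $L(p)=b$ is solvable exactly when $b\in\cR$.

Define an additive map $w\colon\Z[u,v]^Q\to(\pi_nY)^Q$ componentwise by
\[
w(u^iv^j)=[\Delta^ix,[\Delta^jy,z]],
\]
and put $b_\nu=w(u^\nu\sfa)$.

\begin{proof}[Proof that $b_\nu\in\cR$ for accepted $\nu$]
By Lemma~\ref{l:machine}, it suffices to show that $w(J)\subseteq\cR$. By (R1), the group $H$ acts trivially modulo $\cR$, so $[\gamma c,p]\equiv[c,\gamma^{-1}p]$ for $\gamma\in H$. Thus $\cR$ contains $[\mu\alpha(\Delta)x,p]$ and $[\mu\beta(\Delta)y,p]$ for all $\mu\in\Z H$, $\alpha\in R_u$ and $\beta\in R_v$. In particular,
\[
w(u^iv^j\alpha)=[\Delta^i\alpha(\Delta)x,[\Delta^jy,z]]\in\cR\qquad(\alpha\in R_u).
\]
By (R4), we also have
\[
w(u^i\beta)=\pm[[\beta(\Delta)y,z],\Delta^ix]\in\cR\qquad(\beta\in R_v^0).
\]
Finally, the Jacobi identity and (R2) give
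\[
[\Delta^ix,[\Delta^jy,z]]\equiv\pm[\Delta^jy,[\Delta^ix,z]]
\]
in every component, with a sign that depends only on $r$. So the same two arguments, with $x$ and $y$ interchanged, apply to $R_v$ and $R_u^0$.
\end{proof}

\begin{proof}[Proof that $b_\nu\notin\cR$ for rejected $\nu$]
Let $\theta_v$ be $\theta_u$ written in the variable $v$. Define a linear map $\Theta\colon\Q[H/N]^{\otimes3}\to\Q[[u,v]]$ on group elements by
\[
\Theta(a\otimes c\otimes b)=\theta_u(c^{-1}a)\,\theta_v(c^{-1}b).
\]
It is invariant under the diagonal left action of $H$. Since $T_r\ne0$, the degree $r$ is a multiple of $k-1$, and so $T_{3r}=T_r^{\otimes3}$. Put
\[
\Phi(p)=\Theta\bigl((\xi\otimes\zeta\otimes\eta)(\bar p)\bigr)\qquad(p\in\pi_nY),
\]
and apply $\Phi$ to vectors componentwise. It vanishes on (R1) by invariance.

For the other families we expand by \eqref{e:sam}. A term is annihilated if it begins with a translate of $\bar y$ or $\bar z$, or if it ends with a translate of $\bar x$ or $\bar z$. Hence $\Phi$ vanishes on (R2), and only one term of each remaining bracket contributes. For example, only $\alpha(\Delta)\bar x\cdot\bar p$ contributes to $\Phi[\alpha(\Delta)x,p]$, and only $\alpha(\Delta)\bar x\cdot\bar z\cdot\bar p$ contributes to $\Phi[[\alpha(\Delta)x,z],p]$. Lemma~\ref{l:theta} gives $\theta_u(c^{-1}\alpha(\Delta))=\alpha(u)\theta_u(c^{-1})$, and therefore
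\begin{align*}
\Phi[\alpha(\Delta)x,p]&=\alpha(u)\,\Phi[x,p],&
\Phi[[\alpha(\Delta)x,z],p]&=\pm\alpha(u)\,\theta_v(\eta(\bar p)),\\
\Phi[\beta(\Delta)y,p]&=\beta(v)\,\Phi[y,p],&
\Phi[[\beta(\Delta)y,z],p]&=\pm\beta(v)\,\theta_u(\xi(\bar p)).
\end{align*}
The signs depend only on $r$. It follows that $\Phi(\cR)$ lies in the additive group generated by
\[
\Q[[u,v]]R_u,\qquad\Q[[u,v]]R_v,\qquad\Q[[v]]R_u^0,\qquad\Q[[u]]R_v^0 .
\]
The map $\lambda$ of Lemma~\ref{l:machine} involves only finitely many monomials of $\Z[u,v]^Q$. It therefore extends to $\Q[[u,v]]^Q$ and vanishes on this group. The same expansion gives $\Phi(b_\nu)=\pm u^\nu\sfa$, so $\lambda\Phi(b_\nu)=\pm1$.
\end{proof}

This completes the proofs of Theorems~\ref{t:B} and~\ref{t:A}.

\section{Low dimensions}

\begin{proof}[Proof of Theorem E.1]
We use the notation of Section~\ref{s:positive}. The word problem is solvable, so we can find a homotopy $h$ on $X_1$ or conclude that there is none. It remains to decide whether $o(h)$ lies in the image of $\partial$. Here $\Gamma_1$ is the group of $1$-cochains of $(X,A)$ with local coefficients in $\pi_2Y=H_2\wt Y$, and $\partial$ is the coboundary up to sign. The ring $\Z[\pi_1Y]$ is commutative, so $\partial$ is a map of modules over it. These modules have computable finite presentations, and membership in the image is decidable by the result of \cite{BCM} quoted above.
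\end{proof}

\subsection*{Systems of degree three}

Let $Y=Z\vee S^2$, where $Z$ is the circle or the torus. Choose a subgroup $H\le\pi_1Y$ of index two and an element $t\notin H$. Let $x\in\pi_2Y$ be the class of the sphere and put $z=tx$. Then $\bar x,\bar z$ is a basis of $T_1$ over $\Q H$.

Let $P$ be a finitely presented $\Z H$-module, and write $\mu\at d$ for $\mu\in P$ placed in the summand $d$ of $\bigoplus_{d\in H}P$. Given finite subsets $\Omega_1,\Omega_2$ of this sum, let $\cA$ be its quotient by the following elements, for all $d\in H$:
\[
\sum_i\mu_i\at{dk_i}\quad\text{for }\sum_i\mu_i\at{k_i}\in\Omega_1,\qquad\qquad
\sum_i(d\mu_i)\at{dk_i}\quad\text{for }\sum_i\mu_i\at{k_i}\in\Omega_2 .
\]

\begin{lem}\label{l:three}
From these data and an element $\alpha\in\bigoplus_{d\in H}P$ one can construct a linear system of degree $3$ over $Y$. It is solvable if $\alpha=0$ in $\cA$, and unsolvable if some homomorphism $\cA\to\Q$ is non-zero on $\alpha$.
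\end{lem}

\begin{proof}
The presentation of $P$ expresses the group of coinvariants $(P\otimes\pi_3Y)_H$ as the cokernel of left-hand sides with unknowns in $\pi_3Y$. Divide further by the families
\[
\sum_i\mu_i\otimes[k_ip,z]\qquad\text{and}\qquad\sum_i\mu_i\otimes[k_ix,p]\qquad(p\in\pi_2Y)
\]
for the elements of $\Omega_1$ and $\Omega_2$ respectively. These have the allowed form, since $[k_ip,z]=k_i[k_i^{-1}z,p]$. As the right-hand side, take the image of $\alpha$ under $\mu\at d\mapsto\mu\otimes[dx,z]$.

The substitutions $p=dx$ and $p=d^{-1}z$ produce the images of the defining relations of $\cA$. This gives the first assertion. For the second, send $\mu\otimes p$, with $p\in\pi_3Y$, to
\[
\sum_{a,c\in H}(\text{coefficient of }a\bar x\otimes c\bar z\text{ in }\bar p)\,(c^{-1}\mu)\at{c^{-1}a}\in\cA\otimes\Q .
\]
This map is $H$-invariant. By \eqref{e:sam}, it takes each of the two families to rational combinations of the corresponding relations of $\cA$, and it takes the right-hand side to $\pm\alpha$.
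\end{proof}

\begin{proof}[Proof of Theorem E.2]
Let $u,v$ be a basis of $H\cong\Z^2$. Let $P$ be the sum of the trivial module $\Z^Q$ and of the following modules. For each $\omega\in R_u^0$ take $\Z[u^{\pm1}]\mu_\omega$, with $v$ acting trivially. For each $\omega\in R_v^0$ take $\Z[v^{\pm1}]\mu_\omega$, with $u$ acting trivially. Identify $\bigoplus_d\Z^Q$ with $\Z[u^{\pm1},v^{\pm1}]^Q$, and put
\[
\Omega_1=R_u\cup R_v\cup\{\mu_\omega\at1\},\qquad\Omega_2=\{\omega+\mu_\omega\at1\}.
\]
The relations coming from $\Omega_2$ read $d\omega+(d\mu_\omega)\at d=0$. If $d$ fixes $\mu_\omega$, the second term vanishes by $\Omega_1$. Otherwise it is a basis element that occurs in no other relation. Hence $J$ vanishes in $\cA$, and every $\lambda$ from Lemma~\ref{l:machine} extends to $\cA$. Apply Lemma~\ref{l:three} to $\alpha=u^\nu\sfa$, and conclude by Proposition~\ref{p:system} and Lemma~\ref{l:conway}.
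\end{proof}

\begin{proof}[Proof of Theorem E.3]
After checking and discarding finitely many initial terms, we can write an integer linear recurrence sequence as $a_d=\phi(C^d\mu)$, $d\ge0$. Here $C$ is an integer $m\times m$ matrix with non-zero determinant, $\mu\in\Z^m$, and $\phi\colon\Z^m\to\Z$ is linear.

Let $\tau$ generate $H$ and write $\at d$ for $\at{\tau^d}$. Put
\[
P=\Z e\oplus\Z e'\oplus P',\qquad\tau e=e,\qquad\tau e'=e'+e,
\]
where $P'=\Z[\tau^{\pm1}]^m/(\tau-C)=\bigcup_iC^{-i}\Z^m\subseteq\Q^m$. Let $\Omega_1$ consist of $e'\at0$ and the elements $\mu'\at0$ for $\mu'$ in a basis of $\ker\phi$. Let $\Omega_2$ consist of $e'\at0-e\at{-1}$ and $(e-\mu)\at0$. Then $\cA$ is defined by the relations
\[
e'\at d=0,\qquad(\ker\phi)\at d=0,\qquad d\cdot e\at d=e\at{d-1},\qquad e\at d=(C^d\mu)\at d\qquad(d\in\Z).
\]
If $a_d=0$ for some $d\ge0$, then $e\at0=d!\,e\at d=0$. If no term vanishes, define a homomorphism $\cA\to\Q$ as follows. It is zero on the summands with $d<0$, and for $d\ge0$ it is given by
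\[
e\at d\mapsto\frac1{d!},\qquad e'\at d\mapsto0,\qquad\mu'\at d\mapsto\frac{\phi(\mu')}{d!\,a_d}\quad(\mu'\in P').
\]
It respects the relations and takes $e\at0$ to $1$. Lemma~\ref{l:three} with $\alpha=e\at0$ and Proposition~\ref{p:system} now produce two maps from a $3$-dimensional complex to $S^1\vee S^2$ that are homotopic exactly when the sequence has a zero.
\end{proof}

\end{document}
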